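\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\I}{\mathbf 1}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sI}{\mathcal I}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[subsection]
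\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{Distinguished cycles on algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the rational Chow rings of the powers of a smooth projective variety split compatibly over numerical equivalence if and only if all numerical relations between partial diagonals hold modulo rational equivalence. One explicit power suffices to decide this. For an abelian variety all splittings are determined, the distinguished cycles are shown to be the translates of O'Sullivan's symmetrically distinguished cycles, and the latter are characterised by a condition on a single power. We also prove the unique lifting theorem for tensor functors conjectured by O'Sullivan, without any hypothesis of Kimura finiteness.
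\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a field $F$, by which we always mean one that is smooth, projective and geometrically connected. Write $CH(X)$ for its Chow ring with rational coefficients and $\ov{CH}(X)$ for the quotient by numerical equivalence. A subspace of $CH(X)$ will be said to \emph{inject} if it maps injectively to $\ov{CH}(X)$.

For an abelian variety $A$, O'Sullivan \cite{O} proved that each class in $\ov{CH}{}^i(A)$ has exactly one lift to $CH^i(A)$ which is \emph{symmetrically distinguished}, and that these lifts are compatible with sums, products, and pullback and push forward along homomorphisms. His characterisation uses the involution $-1$ of $A$, and it imposes a condition on each of the infinitely many powers of $A$. We remove both restrictions here, and we determine exactly which varieties admit such a lifting. For a single cycle, the first notion below is that of \cite[6.3]{O}.

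\begin{defn*}
Let $\Sigma$ be a set of homogeneous cycles in $CH(X)$. Write $W_m(\Sigma)$ for the subspace of $CH(X^m)$ spanned by the cycles
\[
p_*(\beta_1\otimes\dots\otimes\beta_n),
\]
where each $\beta_j$ is a product, possibly empty, of elements of $\Sigma$, and $p:X^n\to X^m$ is a closed immersion whose components are projections. Call $\Sigma$ \emph{distinguished} if $W_m(\Sigma)$ injects for every $m$.

A \emph{splitting} for $X$ is a family of homomorphisms of graded algebras $\ov{CH}(X^m)\to CH(X^m)$, right inverse to the projections, which commutes with pullback and push forward along all morphisms $X^n\to X^m$ whose components are projections.
\end{defn*}

If $X=A$ and $\Sigma=\{\alpha\}$, and the components of $p$ may also be negatives of projections, we get O'Sullivan's space $V_m(\alpha)$. The cycle $\alpha$ is symmetrically distinguished when every $V_m(\alpha)$ injects. It is \emph{symmetric} when it is fixed by $-1$. The action of $A(F)$ on cycles by translation extends to $A(F)_\Q=A(F)\otimes\Q$ (see \ref{ss:transl}).

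\begin{main}\label{A}
Let $A$ be an abelian variety of dimension $g\ge1$ over $F$.
\begin{enumerate}
\item The distinguished cycles in $CH^i(A)$ are exactly the translates by $A(F)_\Q$ of the symmetrically distinguished ones. Each class in $\ov{CH}{}^i(A)$ has exactly one lift which is symmetric and distinguished.
\item The splittings for $A$ form a principal homogeneous space under $A(F)_\Q$.
\item A cycle $\alpha\in CH^i(A)$ is symmetrically distinguished as soon as $V_m(\alpha)$ injects for the one value $m=(2g)^{4g^2+1}$.
\end{enumerate}
\end{main}

The next result makes no assumption on the motive $h(X)$ of $X$.

\begin{main}\label{B}
Let $X$ be a variety, $b$ the sum of its Betti numbers, and $\Sigma$ a set of homogeneous cycles on $X$. The following are equivalent.
\begin{enumerate}
\item $\Sigma$ is distinguished.
\item $W_m(\Sigma)$ injects for the one value $m=3^{b^2+1}$.
\item $\Sigma$ lies in the image of a splitting for $X$.
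\end{enumerate}
If they hold, the splittings for $X$ are permuted transitively by the automorphisms of the algebra $h(X)$ which are numerically equivalent to the identity. Further $h(X)$ is then finite-dimensional in the sense of Kimura, and has a multiplicative Chow--K\"unneth decomposition.
\end{main}

Take $\Sigma$ empty. Then $X$ has a splitting exactly when the span of the products of partial diagonals in each $X^m$ injects. In that case every numerical class on $X$ has a distinguished lift, unique up to an automorphism of the algebra $h(X)$. Theorem~\ref{t:chow} gives a criterion of the same kind for splittings compatible with any prescribed category of morphisms. Under the Hodge conjecture the bounds on $m$ improve to polynomial ones (Theorems~\ref{t:bound} and \ref{t:abbound}).

Both theorems depend on the following result. The terminology is recalled in Section~\ref{s:tight}.

\begin{main}\label{C}
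Let $\sC$ be a rigid tensor category with $\End(\I)$ a field of characteristic $0$, such that the pseudo-abelian hull of its quotient $\ov\sC$ by the maximal tensor ideal is semisimple and has a super fibre functor. Let $\sD$ be any pretensor category and $K:\sD\to\ov\sC$ a faithful tensor functor. Then any two liftings of $K$ to $\sC$ are related by a tensor isomorphism above the identity.
\end{main}

The hypothesis on $\sC$ holds for Kimura categories, and for the category of all Chow motives over $F$. O'Sullivan proved Theorem~\ref{C} when both $\sC$ and $\sD$ are Kimura categories \cite[4.4.7]{O}. He conjectured it for Kimura $\sC$ and arbitrary $\sD$, and noted that this is known when $\sC$ is positive or $\sD$ is semisimple. In \cite[6.3]{O} he observed that the conjecture would give Theorem~\ref{A}(i) for $F$ algebraically closed, and the equivalence of (i) and (iii) of Theorem~\ref{B} for one cycle on a variety with abelian motive. To our knowledge these statements have remained open.

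Fu and Vial \cite{FV} extended the theorem of \cite{O} to varieties with abelian motive carrying a suitable marking. For a K3 surface, Yin \cite{Yin} showed that finite-dimensionality is equivalent to Voisin's conjecture that the tautological rings of its powers inject. Del Padrone and Mazza \cite{DPM} deduced finite-dimensionality from the vanishing of a suitable Schur functor, assuming the sign conjecture. We are not aware of an earlier reduction to one power, either in Theorem~\ref{A} or in Theorem~\ref{B}.

We now describe the proof. A finite family of cycles is treated as a point in a representation of a general linear Lie superalgebra, and the numerical relations between the cycles as the equations of an orbit. These equations define the tangent space to the orbit. A lift which satisfies them can therefore be moved, by successive approximation, to a standard lift. The process terminates by Hilbert's argument for the finite generation of covariants. Bounding the degrees of the equations bounds $m$.

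The standard lift comes from the Wedderburn theorem of Andr\'e and Kahn \cite{AK}. This requires a nilpotence statement, which we prove for any object killed by the same Schur functors as its numerical image.

Several of the tools have precedents. General linear supergroups were applied to rigid categories in \cite{O3}, and the termination argument is close to that of \cite{O2}. Tensoring with a projective object to split sequences is familiar from the theory of abelian envelopes \cite{Cou}. The device for eliminating traces goes back to Razmyslov \cite{Raz}, and its purely even case is \cite[6.2.3]{O}.

Section~\ref{s:tensor} contains the representation theory. Theorem~\ref{C} is proved in Section~\ref{s:tight}, Theorem~\ref{B} in Section~\ref{s:mot}, and Theorem~\ref{A} in Section~\ref{s:ab}. What is left open, in particular Beauville's uniqueness question, is discussed in \ref{ss:concl}.

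Throughout, $k$ is a field of characteristic $0$ and categories are essentially small. As in \cite{O}, a pretensor category is a $k$-linear symmetric monoidal category, and a tensor category is one which is also pseudo-abelian. Structural isomorphisms of tensor functors are usually suppressed. References to \cite{O} follow the numbering of the arXiv version.

\section{Tensor categories}\label{s:tensor}

\subsection{Schur functors}

For a partition $\lambda$ of $n$, let $\eps_\lambda$ be the corresponding central idempotent of $\Q[\fS_n]$. We say that $\lambda$ \emph{kills} an object $M$ if $\eps_\lambda$ acts as $0$ on $M^{\otimes n}$. Write $\lambda(p,q)$ for the rectangle with $p+1$ rows and $q+1$ columns. A super vector space of dimension $(p|q)$ is killed by exactly those partitions which contain $\lambda(p,q)$ \cite[1.9]{Del}.

Let $\lambda=\lambda(p,q)$, of size $n+1$, and let $\mu$ be obtained from $\lambda$ by removing its corner. The character of $\lambda$ restricts on $\fS_n$ to that of $\mu$. Hence
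\begin{equation}\label{e:branch}
\eps_\lambda=\frac{1}{n+1}\,\eps_\mu+\sum_{\sigma\in\fS_{n+1}\smallsetminus\fS_n}c_\sigma\sigma
\end{equation}
for some rational numbers $c_\sigma$. Note that $\mu$ does not kill a space of dimension $(p|q)$.

\begin{lem}\label{l:absorb}
With this notation, let $H$ be a dualisable object killed by $\lambda$. Let $f:H\otimes M\to H\otimes N$ have contraction $\tr_H(f):M\to N$. Then $\eps_\mu\otimes\tr_H(f)$ is a linear combination of the morphisms
\[
(\sigma'\otimes N)\circ(H^{\otimes(n-1)}\otimes f)\circ(\sigma''\otimes M),\qquad\sigma',\sigma''\in\fS_n.
\]
\end{lem}

\begin{proof}
If $n=0$ then $H=0$. Otherwise contract the zero morphism $(\eps_\lambda\otimes N)\circ(H^{\otimes n}\otimes f)$ with respect to the last factor $H$. A permutation $\sigma\in\fS_n$ contributes $\sigma\otimes\tr_H(f)$. Any other permutation has the form $\sigma'\,(n\;\,n{+}1)\,\sigma''$, and contributes the displayed morphism. Now use \eqref{e:branch}.
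\end{proof}

\subsection{Mixed tensors}

Fix finitely many super vector spaces $V_a$ over $k$, of dimensions $(p_a|q_a)$. Put
\[
\fg=\fg_0\oplus\fg_1=\bigoplus_a\mathfrak{gl}(V_a),\qquad G_0=\prod_a GL_{p_a}\times GL_{q_a}.
\]
By a module we mean a finite-dimensional $\fg$-supermodule on which the action of $\fg_0$ comes from an action of $G_0$. Morphisms of modules are even. Let $\sR$ be the category of direct summands of direct sums of tensor products of the $V_a$ and $V_a^\vee$. We use two classical results for a space $V$ of dimension $(p|q)$.

First, by Sergeev \cite{Ser} and Berele and Regev \cite{BR}, the $\mathfrak{gl}(V)$-module $V^{\otimes n}$ is semisimple, and $k[\fS_n]$ maps onto its endomorphism algebra. The kernel is the ideal generated by $\eps_{\lambda(p,q)}$ if $n\ge(p+1)(q+1)$, and is $0$ otherwise.

Second, by Kac \cite{Kac}, a simple module with typical highest weight is projective. The rectangle with $p$ rows and $q$ columns gives a simple summand of $V^{\otimes pq}$ with highest weight $(q,\dots,q\,|\,0,\dots,0)$. This weight is typical: its sum with the Weyl vector pairs with the odd positive roots to give the non-zero numbers $p+q+1-i-j$, for $i\le p$ and $j\le q$. Take the tensor product of these modules over $a$, and tensor it with its dual. We obtain a self-dual projective module $Q$ in $\sR$ and a non-zero morphism
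\[
\pi:Q\to\I.
\]

\begin{lem}\label{l:univ}
In a tensor category $\sC$, let $H_a$ be dualisable of rank $p_a-q_a$ and killed by $\lambda(p_a,q_a)$. Then there is a tensor functor $E:\sR\to\sC$ with $E(V_a)=H_a$. For two tensor functors $E,E':\sR\to\sC$, any family of isomorphisms $E(V_a)\iso E'(V_a)$ extends uniquely to a tensor isomorphism.
\end{lem}

\begin{proof}
We argue as in \cite[4.1.2]{O}. Take the free rigid category on objects $N_a$ of ranks $p_a-q_a$ \cite[2.4.1]{O}, and factor out the tensor ideal generated by the $\eps_{\lambda(p_a,q_a)}$ acting on powers of the $N_a$. Morphisms between tensor products of the $N_a$ are linear combinations of symmetries. By the first result above, the functor $N_a\mapsto V_a$ is thus bijective on these hom spaces, and hence by duality fully faithful. So $\sR$ is a pseudo-abelian hull of the quotient, and has the required universal property.
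\end{proof}

For a module $Y$, let $\sO(Y)=\Sym Y^\vee$, a noetherian superalgebra. A \emph{covariant} $c$ of degree $\le e$ from $Y$ to $U$ is a family of morphisms $c_j:S^jY\to U$ for $0\le j\le e$. It is the same as a morphism $U^\vee\to\sO(Y)_{\le e}$, and we call the elements in the image of this morphism the \emph{coefficients} of $c$.

Let $Y$ and $U$ lie in $\sR$. Given a tensor functor $E$ and $x:\I\to E(Y)$, put
\[
c(x)=\sum_jE(c_j)\circ x^{\otimes j},\qquad dc_x=\sum_j j\,E(c_j)\circ(x^{\otimes(j-1)}\otimes E(Y)).
\]
The action $\fg\otimes Y\to Y$ is a morphism in $\sR$, and so defines $a_x:E(\fg)\to E(Y)$. We have $dc_x\circ a_x=a_{c(x)}$. When $c(x)=0$ we thus have a complex
\begin{equation}\label{e:complex}
E(\fg)\xrightarrow{a_x}E(Y)\xrightarrow{dc_x}E(U).
\end{equation}

\subsection{Equations of orbits}

Assume in this subsection that $k$ is algebraically closed. Let $x$ lie in the even part $Y_0$ of a module $Y$, and let $O=G_0x$. Write $\sI(x)$ for the set of $f\in\sO(Y)$ with $(uf)(x)=0$ for all $u$ in the enveloping algebra of $\fg$. It is stable under $\fg$, and a covariant vanishes at $x$ if and only if its coefficients lie in $\sI(x)$.

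Let $Z_e(x)\subset Y$ be the common kernel of the differentials $df_x$ of the $f\in\sI(x)$ of degree $\le e$. It is a super subspace containing $\fg x$. Call $e\ge1$ \emph{admissible} if the differentials at $x$ of the polynomials on $Y_0$ of degree $\le e$ which vanish on $O$ have common kernel $\fg_0x$. Every large $e$ is admissible, because $O$ is locally closed with tangent space $\fg_0x$.

\begin{lem}\label{l:tangent}
If $e$ is admissible and $s=\dim\fg_1$, then $Z_{e+s^2}(x)=\fg x$.
\end{lem}

\begin{proof}
Let $\fh_1$ be the annihilator of $x$ in $\fg_1$, and $\partial_1,\dots,\partial_t$ a basis of a complement. Choose odd linear forms $\theta_1,\dots,\theta_t$ with $(\partial_i\theta_j)(x)=\delta_{ij}$. Then $z=\det(\partial_i\theta_j)$ is a polynomial of degree $t$ on $Y_0$ with $z(x)=1$. For $I\subset\{1,\dots,t\}$, write $\partial_I$ and $\theta_I$ for the ordered products.

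If $\partial_If$ vanishes on $O$ for every $I$, then $f\in\sI(x)$. Indeed the enveloping algebra is spanned by products $hu\partial_I$, with $h$ a monomial in elements of $\fh_1$ and $u$ a monomial in elements of $\fg_0$. The vector fields in $\fh_1$ vanish at $x$, and those in $\fg_0$ are tangent to $O$.

Suppose that $1\le l\le t$ and that $\partial_If$ vanishes on $O$ whenever $|I|<l$. Consider
\[
f'=zf-\sum_{|J|=l}c_J\theta_J,\qquad c_J\in\sO(Y_0).
\]
By the Leibniz rule, $\partial_If'$ vanishes on $O$ for $|I|<l$. For $|I|=l$ its restriction to $O$ is
\[
z\,\partial_If\pm\sum_Jc_J\det(\partial_i\theta_j)_{i\in I,\,j\in J},
\]
with a sign depending only on $l$. By the Laplace expansion we can make all these restrictions vanish: take for $c_J$ the appropriate signed sum of the $(\partial_If)|_{Y_0}$ multiplied by complementary minors. These minors have degree $t-l$, so $\deg f'\le\deg f+t$. Also $df'_x-df_x$ is a linear combination of the $\theta_j$.

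Apply this for $l=1,\dots,t$, starting with an $f$ which is either an odd linear form or an equation of $O$ in $Y_0$ of degree $\le e$. We find an element of $\sI(x)$ of degree $\le e+t^2$ whose differential is $df_x$ modulo the $\theta_j$. Now let $v\in Z_{e+s^2}(x)$. After subtracting an element of $\fg_1x$, we may assume that $\theta_j(v)=0$ for all $j$. Then $df_x(v)=0$ for all the above $f$, so that $v\in\fg_0x$.
\end{proof}

\begin{lem}\label{l:bezout}
Suppose that $O$ has dimension $r$ and is dense in the image of a polynomial map of degree $\le n$ from an affine space, where $n\ge1$. Then $n^r$ is admissible.
\end{lem}

\begin{proof}
Choose linear coordinates on $Y_0$ of which the first $r$, say $t_1,\dots,t_r$, are algebraically independent on $O$. For any other coordinate $y$, the projection of $O$ to the $(t,y)$-space is dense in an irreducible hypersurface $f_y=0$. A general line meets this hypersurface in $\deg f_y$ points, all in the image of the parametrisation. The inverse image of the line is defined by $r$ equations of degree $\le n$, and so has at most $n^r$ components by B\'ezout's inequality. Thus $\deg f_y\le n^r$.

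At a general point of $O$ every $\partial f_y/\partial y$ is non-zero, so that the $df_y$ define the tangent space there. Translate by an element of $G_0$ to obtain the result at $x$.
\end{proof}

\begin{lem}\label{l:rank}
Let $\fg x$ have dimension $(r_0|r_1)$, and put $e=(r_0+1)(r_1+1)$. Then every $\xi\in\fg_0$ with $\xi x=0$ sends $Z_e(x)$ into $\fg x$.
\end{lem}

\begin{proof}
Let $\lambda=\lambda(r_0,r_1)$, and let $\mu$ be as in \eqref{e:branch}. The covariant $y\mapsto\eps_\lambda\circ a_y^{\otimes e}$ has degree $e$, and vanishes at $x$ because $\lambda$ kills $\fg x$. Its derivative at $x$ therefore vanishes on every homogeneous $v\in Z_e(x)$. Evaluate this derivative on $w\otimes\xi$, with $w\in\fg^{\otimes(e-1)}$ homogeneous. Since $a_x(\xi)=0$, only one term survives, and
\[
\eps_\lambda\bigl(a_x^{\otimes(e-1)}(w)\otimes\xi v\bigr)=0.
\]
Project the last factor to $Y/\fg x$. By \eqref{e:branch}, the tensor product of $\eps_\mu a_x^{\otimes(e-1)}(w)$ with the class of $\xi v$ is $0$. The first factor is non-zero for some $w$, because $\mu$ does not kill $\fg x$.
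\end{proof}

\section{Tight objects}\label{s:tight}

\emph{In this section $\sC$ is a rigid $k$-tensor category with $\End(\I)=k$, and $\sJ$ is its maximal tensor ideal. We assume that the pseudo-abelian hull $\sN$ of $\ov\sC=\sC/\sJ$ is semisimple abelian, and has a $k$-tensor functor $\omega$ to finite-dimensional super vector spaces over an algebraically closed extension $k'$ of $k$.}

\subsection{The splitting theorem}

A bar will denote passage to $\ov\sC$. Recall from \cite[2.3]{O} that $f$ lies in $\sJ$ if and only if $\tr(f\circ f')=0$ for all $f'$. A morphism to $\I$ which is not in $\sJ$ has a right inverse. The functor $\omega$ is exact. It induces an injection $k'\otimes_k\sN(\I,M)\to\omega(M)$, because $\sN(\I,M)\otimes_k\I$ is a direct summand of $M$. Thus $\omega$ is faithful, and $\sN$ has finite-dimensional hom spaces and objects of finite length.

The \emph{type} of an object $H$ of $\sC$ is the dimension $(p|q)$ of $\omega(\ov H)$. Call $H$ \emph{tight} if $\lambda(p,q)$ kills $H$. Equivalently, every partition which kills $\ov H$ kills $H$. Kimura objects are tight, by the formula for the Schur functors of a direct sum \cite[1.8]{Del}.

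For a finite family of tight objects $H_a$, Lemma~\ref{l:univ} gives $E:\sR\to\sC$. It also identifies $\omega\ov E$ with extension of scalars to $k'$. Let $\sC^\flat$ be the full subcategory of $\sC$ formed by the direct summands of the objects $E(M)$, for all such families. It is a rigid tensor subcategory.

\begin{lem}\label{l:nil}
For $M$ in $\sC^\flat$, the ideal $\sJ(M,M)$ is nilpotent.
\end{lem}

\begin{proof}
We may assume that $M=E(M_0)$. Put $Y=M_0\otimes M_0^\vee$. The covariant $y\mapsto y^j$ is an invariant element $c_j$ of $\sO(Y)_j\otimes Y$. Since $\sO(Y)\otimes Y$ is a noetherian $\sO(Y)$-module, there is an $n\ge1$ for which $c_n$ lies in the image of the morphism
\[
u:\bigoplus_{j<n}\sO(Y)_{n-j}\to\sO(Y)_n\otimes Y,\qquad(b_j)\mapsto\sum_jb_jc_j
\]
of $\sR$. Since $Q$ is projective, $c_n\circ\pi=u\circ b$ for some morphism $b$. Now $\omega\ov E(\pi)\ne0$, so that $E(\pi)$ has a right inverse $s$. Hence $E(c_n)=E(u)\circ E(b)\circ s$.

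Evaluate this at $f\in\sJ(M,M)=\sJ(\I,E(Y))$. We obtain $f^n=\sum_{j<n}\gamma_jf^j$, where $\gamma_j\in\End(\I)$ is the pairing of $f^{\otimes(n-j)}$ with a component of $E(b)\circ s$. Each $\gamma_j$ lies in $\sJ(\I,\I)=0$. Thus $f^n=0$, with $n$ independent of $f$. By the Nagata--Higman theorem, a nil algebra of bounded index in characteristic $0$ is nilpotent.
\end{proof}

\begin{thm}\label{t:split}
The objects of $\sC^\flat$ are exactly the tight objects. The quotient $\sC^\flat/\sJ$ is semisimple abelian, and the projection onto it has a right inverse $T$ which is a tensor functor.
\end{thm}

\begin{proof}
By Lemma~\ref{l:nil}, idempotents lift from $\sC^\flat/\sJ$ to $\sC^\flat$. The quotient is thus a pseudo-abelian full subcategory of $\sN$, and hence semisimple abelian. It follows that $\sJ$ is the radical of $\sC^\flat$.

We now use the theorem of Andr\'e and Kahn \cite[Introduction, Th\'eor\`eme 2]{AK}. It applies to a symmetric monoidal $k$-linear category with $\End(\I)=k$ whose radical is a tensor ideal, is nilpotent on each endomorphism algebra, and has a quotient with separable endomorphism algebras. It states that the projection onto this quotient has a symmetric monoidal right inverse. This gives $T$. Finally $M=T(\ov M)$ is killed by every partition which kills $\ov M$.
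\end{proof}

\subsection{Conjugacy}\label{ss:conj}

Fix $T$. In this subsection we replace $\sC$ by $\sC^\flat$, so that $\sN=\ov\sC$. Any $\omega$ on this smaller category may be used. Given a finite family $(H_a)$, we may assume by Lemma~\ref{l:univ} that $E=T\ov E$. The group
\[
\Gamma=\prod_a\bigl(1+\sJ(H_a,H_a)\bigr)
\]
acts on $E$ by tensor automorphisms above the identity. Hence $c(\gamma x)=\gamma c(x)$ for every covariant $c$. Each $\gamma\in\Gamma$ is $\exp\xi$ for a unique $\xi\in\sJ(\I,E(\fg))$, and it acts on $E(Y)$ as the exponential of the nilpotent endomorphism defined by $\xi$.

\begin{lem}\label{l:hilbert}
Let $N\in\sN$ and $f\in\sJ(\I,T(N))$. For $M\in\sN$, let $\Phi^n(M)$ be the subspace of $\sC(\I,T(M))$ spanned by the $T(u)\circ f^{\otimes j}$ with $j\ge n$ and $u:S^jN\to M$. Then $\Phi^n(M)=0$ for $n$ large.
\end{lem}

\begin{proof}
The $\omega(u)$, for all $j$ and $u$, generate a submodule of the noetherian module $\sO(\omega N)\otimes\omega M$. It is generated by finitely many of them, say $\omega(u_1),\dots,\omega(u_l)$, of degrees $j_1,\dots,j_l$. Let $u$ have degree $j$ greater than every $j_t$, and regard it as a morphism $\I\to(S^jN)^\vee\otimes M$. It factors through the image of the morphism
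\[
\bigoplus_t(S^{j-j_t}N)^\vee\to(S^jN)^\vee\otimes M
\]
of multiplication by the $u_t$, because it does so after applying $\omega$. By semisimplicity, $u=\sum_tb_tu_t$ for some $b_t:S^{j-j_t}N\to\I$. Each $T(b_t)\circ f^{\otimes(j-j_t)}$ lies in $\sJ(\I,\I)=0$. Thus $T(u)\circ f^{\otimes j}=0$.
\end{proof}

Let $\sN_0$ be a strictly full subcategory of $\sN$ which contains $\I$ and is closed under direct sums, direct summands and tensor products. Every $M\in\sN$ decomposes functorially as $M_0\oplus M_1$, where $M_0\in\sN_0$ and $M_1$ has no non-zero summand in $\sN_0$.

\begin{prop}\label{p:conj}
Let $x:\I\to E(Y)$, and let $c$ be a covariant with $c(x)=0$. Suppose that the homology of the complex \eqref{e:complex} for $\ov E$ and $\ov x$ lies in $\sN_0$. Then $\gamma x$ factors through $T(\ov E(Y)_0)$ for some $\gamma\in\Gamma$. If the homology is a direct sum of copies of $\I$, for example $0$, then $\gamma x=T(\ov x)$ for some $\gamma\in\Gamma$.
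\end{prop}

\begin{proof}
Put $N=\ov E(Y)$, and define $\Phi^n$ using $f=x-T(\ov x)$. Each $\Phi^n$ is an additive functor on $\sN$. The tensor product of elements of $\Phi^n$ and $\Phi^{n'}$ lies in $\Phi^{n+n'}$, and $\Phi^1$ is contained in $\sJ$. We show by induction on $n\ge1$ that some conjugate of $x$ under $\Gamma$ has the form
\[
y+\delta,\qquad y\in T(\ov x)+\Phi^1(N_0),\quad\delta\in\Phi^n(N_1).
\]
For $n=1$, take $x$ itself. Given such a conjugate, we have
\[
0=c(y+\delta)\equiv c(y)+T(dc_{\ov x})\circ\delta\pmod{\Phi^{n+1}}.
\]
Here $c(y)$ factors through $T(\ov E(U)_0)$, because $y$ factors through $T(N_0)$ and $\sN_0$ is closed under tensor products. The second term factors through $T(\ov E(U)_1)$. It therefore lies in $\Phi^{n+1}$.

By hypothesis, $\ov E(\fg)_1\to N_1\to\ov E(U)_1$ is exact. The additive functor $\Phi^n/\Phi^{n+1}$ is exact, since $\sN$ is semisimple. Hence $\delta\equiv T(a_{\ov x})\circ\xi$ modulo $\Phi^{n+1}$ for some $\xi\in\Phi^n(\ov E(\fg))$. Then
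\[
\exp(-\xi)(y+\delta)\equiv y+\delta-T(a_{\ov x})\circ\xi\equiv y\pmod{\Phi^{n+1}},
\]
which completes the induction. By Lemma~\ref{l:hilbert}, $\delta=0$ for $n$ large.

For the last statement, let $\sN_0$ consist of the direct sums of copies of $\I$. Then $\gamma x-T(\ov x)$ lies in $\sJ(\I,T(N_0))=0$.
\end{proof}

\begin{lem}\label{l:cov}
Given $\ov x:\I\to\ov E(Y)$ and $e\ge1$, there is a covariant $c$ over $k$ of degree $\le e$ with $c(\ov x)=0$ and $\omega(\Ker dc_{\ov x})=Z_e(\omega\ov x)$. If $k'\otimes\sO(Y)_{\le e}$ is semisimple, we may take for its target a direct sum of copies of $\bigoplus_{j\le e}S^jY$.
\end{lem}

\begin{proof}
We first work over $k'$. Put $B=\sO(Y)_{\le e}$ and $W=B\cap\sI(\omega\ov x)$. The module $Q\otimes W$ is injective, because its dual $Q\otimes W^\vee$ is projective. It is thus a direct summand of $Q\otimes B$, and $W$ is the image of a morphism $Q\otimes B\to B$. This gives a covariant with target $U=(Q\otimes B)^\vee$ whose space of coefficients is $W$. If $B$ is semisimple, we may take $U=B^\vee$ instead.

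The object $U$ is defined over $k$, and $k'\otimes\sN(\I,\ov E(U))\to\omega\ov E(U)$ is injective. The covariants of degree $\le e$ to $U$ which vanish at $\omega\ov x$ are therefore spanned over $k'$ by those over $k$ which vanish at $\ov x$. Take for $c$ the direct sum of the elements of a basis of the latter.
\end{proof}

Lemmas~\ref{l:tangent} and \ref{l:cov} give a $c$ for which \eqref{e:complex} is exact at $\ov x$. Proposition~\ref{p:conj} thus has the following consequence.

\begin{cor}\label{c:conj}
Let $x:\I\to E(Y)$. If every covariant which vanishes at $\ov x$ vanishes at $x$, then $\gamma x=T(\ov x)$ for some $\gamma\in\Gamma$.\qed
\end{cor}

\subsection{The unique lifting theorem}

\begin{thm}\label{t:unique}
Let $\sD$ be a pretensor category and $K':\sD\to\sC$ a tensor functor whose composite $K$ with $\sC\to\ov\sC$ is faithful. Then $K'$ takes values in $\sC^\flat$, and there is a tensor isomorphism $K'\iso TK$ above the identity of $K$.
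\end{thm}

Since $TK$ depends only on $K$, this proves Theorem~\ref{C}.

\begin{proof}
We may assume that $\sD$ is small. Put $H_M=K'(M)$. If $\lambda$ kills $\ov H_M$, then it kills $M$ by faithfulness, and hence $H_M$. So $H_M$ is tight.

For $r=1,2$, a morphism $f:M_1\otimes\dots\otimes M_r\to M$ in $\sD$ defines through $K'$ a tensor
\[
x_f:\I\to H_M\otimes H_{M_1}^\vee\otimes\dots\otimes H_{M_r}^\vee.
\]
The isomorphism we seek is a family of elements $\varphi_M\in1+\sJ(H_M,H_M)$ which carries every $x_f$ to $T(\ov x_f)$. Indeed the conditions for $r=1$ give naturality, and those for $r=2$ give compatibility with tensor products. For a finite set $\Lambda$ of such $f$, with their sources written as above, call a family a \emph{solution of $\Lambda$} if it satisfies the conditions for $f\in\Lambda$.

We first show that every $\Lambda$ has a solution. Take for the $H_a$ the $H_M$ involved in $\Lambda$, and put $x=(x_f)_{f\in\Lambda}$. By Corollary~\ref{c:conj} it suffices to prove that $c(\ov x)=0$ implies $c(x)=0$. We may assume that the target of $c$ is a tensor product of objects $V_a$ and $V_a^\vee$, and so regard $c(x)$ as a morphism between tensor products of the $H_a$.

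Morphisms between tensor products of the $V_a$ are linear combinations of symmetries. Hence $c(x)$ is a finite sum of contractions $\tr_{H_t}(f_t)$, where $H_t$ is a tensor product of objects $H_a$, and $f_t$ is a linear combination of tensor products of the $K'(f)$ and identities, composed with symmetries. In particular $f_t$ comes from $\sD$, and $H_t$ is tight. By Lemma~\ref{l:absorb} there is an idempotent $\eps_t$ on a tensor power of $H_t$, with $\ov\eps_t\ne0$, such that both $\eps_t$ and $\eps_t\otimes\tr_{H_t}(f_t)$ come from $\sD$.

Let $\eps$ be the tensor product of the $\eps_t$. Then $\eps\otimes c(x)$ comes from $\sD$ and has image $0$ in $\ov\sC$. It is therefore $0$. Since $\omega(\ov\eps)\ne0$, there is an $\eps'$ with $\tr(\eps\circ\eps')\ne0$. Contracting $(\eps\circ\eps')\otimes c(x)=0$ gives $c(x)=0$.

It remains to satisfy all the conditions at once. Call a family $(\varphi_M)_{M\in S}$, indexed by a set $S$ of objects, \emph{consistent} if it extends to a solution of every finite $\Lambda$. The empty family is consistent. So is the union of a chain of consistent families, since each $\Lambda$ involves only finitely many objects. Take a maximal consistent family, and suppose that some object $N$ is not in $S$.

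For $\Lambda$ containing $1_N$, let $C_\Lambda$ be the non-empty set of values at $N$ of the solutions of $\Lambda$ which extend our family. Let $\fh_\Lambda$ be the kernel of $a_{\ov x}$ on the direct sum of the $\ov H_M\otimes\ov H_M^\vee$ with $M$ involved in $\Lambda$ and not in $S$. Let $\fh'_\Lambda$ be its image in $\ov H_N\otimes\ov H_N^\vee$. An element $\exp\xi$ of $\Gamma$ fixes $T(\ov x)$ if and only if $T(a_{\ov x})\circ\xi=0$. Also $\fh_\Lambda\to\fh'_\Lambda$ has a right inverse. It follows that
\[
C_\Lambda=\exp\bigl(\sJ(\I,T(\fh'_\Lambda))\bigr)\,\varphi_N\qquad\text{for any }\varphi_N\in C_\Lambda.
\]
Both $C_\Lambda$ and $\fh'_\Lambda$ decrease as $\Lambda$ increases. Since $\ov H_N\otimes\ov H_N^\vee$ has finite length, $\fh'_\Lambda$ is eventually constant, and hence so is $C_\Lambda$. An element of its constant value extends our family consistently to $N$, contradicting maximality. Thus $S$ contains every object, and all the conditions hold.
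\end{proof}

\section{Motives}\label{s:mot}

\emph{From now on $k=\Q$, and $\sC$ is the category of Chow motives over $F$.}

\subsection{Splittings}

The category $\sN$ is now that of numerical motives. It is semisimple abelian by Jannsen \cite{Jan}. Its objects are killed by Schur functors, since this is so in cohomology. It therefore has a super fibre functor, by Deligne \cite[2.1]{Del} (see also \cite[\S1]{Maz}). Thus Section~\ref{s:tight} applies. We fix $T$ as in Theorem~\ref{t:split}.

Let $\sV$ be a category of varieties, not necessarily full, which has finite products, these being the usual ones. Define a splitting on $\sV$ as in the Introduction, using the objects and morphisms of $\sV$. Write $\Aut^1(h)$ for the group of monoidal automorphisms of the functor $h$ on $\sV^{\mathrm{op}}$ which lie above the identity.

Suppose that the $h(X)$ for $X\in\sV$ are tight, and that $v:T\ov h\iso h$ is a monoidal isomorphism above the identity. Then
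\begin{equation}\label{e:tau}
\tau(\ov\beta)=v_X(i)\circ T(\ov\beta),\qquad\ov\beta\in\ov{CH}{}^i(X)=\sN(\I,\ov h(X)(i)),
\end{equation}
is a splitting. Indeed $\tau$ commutes with pullbacks and external products, and hence with products. The isomorphism $v_X$ respects the trace morphisms $h(X)(\dim X)\to\I$, because $CH^0(X)$ injects. It thus respects Poincar\'e duality, so that $\tau$ commutes with push forward. The same reasoning shows that $\Aut^1(h)$ acts on the set of splittings.

Let $\sM$ be the pretensor category with objects the $h(X)(j)$ for $X\in\sV$, and with morphisms those of $\sC$. A splitting $\tau$, applied to correspondences, gives a tensor functor
\[
T_\tau:\ov\sM\to\sM
\]
right inverse to the projection, with $T_\tau\ov h=h$ \cite[3.4.3]{O}.

Let $\Sigma$ be a set of homogeneous cycles on objects of $\sV$. By a \emph{monomial} we mean a product, possibly empty, of pullbacks of elements of $\Sigma$ along morphisms of $\sV$. Let $W(X)$ be the span of the $f_*\beta$, with $f:Y\to X$ in $\sV$ and $\beta$ a monomial on $Y$.

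\begin{thm}\label{t:chow}
There is a splitting on $\sV$ whose image contains $\Sigma$ if and only if $W(X)$ injects for every $X\in\sV$. The group $\Aut^1(h)$ acts transitively on the set of all splittings on $\sV$, when this set is non-empty.
\end{thm}

\begin{proof}
If the image of a splitting contains $\Sigma$, it contains every $W(X)$. This proves the necessity.

For the converse, define a subcategory $\sD$ of $\sM$ with the same objects. Its morphisms from $h(X)(j)$ to $h(Y)(j')$ are spanned by the correspondences $(f,\pr_Y)_*\beta$ of the appropriate degree, where $f:Y\times Z\to X$ is in $\sV$ and $\beta$ is a monomial on $Y\times Z$. Such a correspondence is the composite of $f^*$, multiplication by $\beta$, and $(\pr_Y)_*$. Its composite with the one defined by $f':Y'\times Z'\to Y$ and $\beta'$ is, by flat base change, the one defined by
\[
f\circ(f'\times Z):Y'\times Z'\times Z\to X\quad\text{and}\quad(\beta'\otimes1)\cdot(f'\times Z)^*\beta.
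\]
So $\sD$ is closed under composition. It is also closed under tensor products, and contains the $h(f)$ for $f$ in $\sV$ and the elements of $\Sigma$. In particular it is a pretensor subcategory.

The hom spaces of $\sD$ lie in the $W(X\times Y)$, so that $\sD\to\ov\sC$ is faithful. By Theorem~\ref{t:unique} the $h(X)$ are tight, and we have a tensor isomorphism, above the identity, from $\sD\to\ov\sC{}^\flat\xrightarrow{T}\sC$ to the inclusion. Its components at the $\I(j)$ are identities, because $\sJ(\I(j),\I(j))=0$. Its components at the $h(X)$ give a $v$ as in \eqref{e:tau}. By naturality, $\tau(\ov\alpha)=\alpha$ for $\alpha\in\Sigma$.

If $\tau$ and $\tau'$ are splittings, then $T_\tau$ and $T_{\tau'}$ both lift the inclusion of $\ov\sM$ in $\ov\sC$. By Theorem~\ref{t:unique} they are tensor isomorphic above the identity. The components of such an isomorphism at the $\ov h(X)$ form an element of $\Aut^1(h)$ which carries $\tau$ to $\tau'$.
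\end{proof}

Now let $\sV$ consist of the powers of one variety $X$ and the morphisms whose components are projections. A monoidal isomorphism of functors on $\sV^{\mathrm{op}}$ is then the same as an isomorphism between the commutative algebras which are their values at $X$. Each morphism of $\sV$ is a projection followed by a closed immersion, so that $W(X^m)=W_m(\Sigma)$ for $\Sigma\subset CH(X)$. Theorem~\ref{t:chow} thus gives the equivalence of (i) and (iii) in Theorem~\ref{B}, and the transitivity.

We write $H^*$ for $\ell$-adic cohomology over an algebraic closure of $F$, with $\I(1)$ placed in degree $-2$. The use of semisimplicity together with hard Lefschetz in the next proof is in the spirit of Smirnov \cite{Smi}.

\begin{prop}\label{p:mck}
Let $\tau$ be a splitting for $X$. Then there is a grading $h(X)=\bigoplus_jh^j$ of the algebra $h(X)$ with $H^*(h^j)=H^j(X)$, such that $\tau(\ov{CH}{}^i(X))\subset\sC(\I,h^{2i}(i))$. Moreover $h(X)$ is a Kimura object.
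\end{prop}

\begin{proof}
Extend $T_\tau$ to the pseudo-abelian hull of $\ov\sM$, which is semisimple abelian. Then $\omega=H^*T_\tau$ is an exact faithful tensor functor to graded super vector spaces. Let $L:\ov h(X)\to\ov h(X)(1)$ be multiplication by an ample class. The image of this class under $\tau$ is ample, because ampleness is a numerical property. Hence $\omega(L)$ satisfies the hard Lefschetz theorem \cite{Weil}.

Put $d=\dim X$. If $y$ is a primitive class and $\omega(L)^ay\ne0$ is killed by $\omega(L)^{a'}$ with $a'$ minimal, then $\omega(L)^ay$ has degree $d+1+a-a'$. The subobject
\[
F^j=\sum_{d+1+a-a'\ge j}\Img L^a\cap\Ker L^{a'}
\]
of $\ov h(X)$ therefore has $\omega(F^j)=\bigoplus_{l\ge j}H^l(X)$. Let $\ov h{}^j$ be a complement of $F^{j+1}$ in $F^j$. Since $\omega(\ov h{}^j)$ is a graded subspace, it equals $H^j(X)$.

By faithfulness of $\omega$, the $\ov h{}^j$ form a grading of the algebra $\ov h(X)$, and every $\I\to\ov h(X)(i)$ factors through $\ov h{}^{2i}(i)$. For the same reason, some exterior power of $\ov h{}^j$ vanishes if $j$ is even, and some symmetric power if $j$ is odd. Now apply $T_\tau$.
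\end{proof}

\subsection{Bounds}

Let $H$ be a tight motive whose cohomology has dimension $(p|q)$, and put $b=p+q$. Let $n\ge2$, and let $x$ be a finite family of morphisms
\[
x_t:\I\to H^{\otimes n_t}(j_t),\qquad1\le n_t\le n.
\]
Write $S_m(x)$ for the span of the morphisms $\I\to H^{\otimes m}(j)$ obtained by forming tensor products of the $x_t$ and permuting the factors $H$. Say that $x$ \emph{injects up to $m$} if $S_{m'}(x)$ injects for every $m'\le m$.

\begin{prop}\label{p:bound}
Put $m_1=n^{b^2+1}$ and $m_2=n(p^2+q^2+1)(2pq+1)$.
\begin{enumerate}
\item If $x$ injects up to $m_1$, then $\gamma x=T(\ov x)$ for some $\gamma\in1+\sJ(H,H)$.
\item If $x$ injects up to $m_2$, then for some such $\gamma$ each $\gamma x_t$ factors through $T(N_t)$, where $N_t$ is the largest summand of $\ov H{}^{\otimes n_t}(j_t)$ for which $H^*T(N_t)$ is concentrated in degree $0$.
\item Suppose that $F=\C$ and that all Hodge classes in the $H^{\otimes n_t}(j_t)$ and their duals are algebraic. Then \textup{(i)} holds with $m_2$ in place of $m_1$.
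\end{enumerate}
\end{prop}

\begin{proof}
We apply \ref{ss:conj} to the two objects $H$ and $\I(1)$, taking for $\omega$ the functor $H^*T$ with scalars extended to an algebraic closure. Let $V$ and $V'$ be the corresponding modules, of dimensions $(p|q)$ and $(1|0)$. Then $x:\I\to E(Y)$ with $Y=\bigoplus_tV^{\otimes n_t}\otimes V'^{\otimes j_t}$.

The modules $V^{\otimes m}\otimes V'^{\otimes j}$ are semisimple, and hence so is $\sO(Y)_{\le e}$. The target of the covariant $c$ of Lemma~\ref{l:cov} can thus be embedded in a direct sum of such modules with $m\le ne$. The corresponding components of $c(x)$ lie in the $S_m(x)$, because endomorphisms of $V^{\otimes m}$ are linear combinations of symmetries. If $x$ injects up to $ne$, it follows that $c(x)=0$. The image under $\omega$ of the homology in Proposition~\ref{p:conj} is $Z_e(y)/\fg y$, where $y=\omega\ov x$.

The grading of $\omega$ defines a one-parameter subgroup $w$ of $G_0$. It fixes $y$, and acts with weight $-2$ on $V'$. Hence $G_0y=(GL_p\times GL_q)y$ and $\fg y=\mathfrak{gl}(V)y$. In particular $\fg y$ has dimension $(r_0|r_1)$ with $r_0\le p^2+q^2$ and $r_1\le2pq$. Also $G_0y$ is dense in the image of a polynomial map of degree $\le n$ on the space of even endomorphisms of $V$.

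(i) By Lemmas~\ref{l:tangent} and \ref{l:bezout}, the homology vanishes for $e=n^{p^2+q^2}+(2pq)^2$. We have $e\le n^{b^2}$. This is clear if $pq=0$, and otherwise it follows from $n^{p^2+q^2}\ge4$ and $4(2^s-1)\ge s^2$ with $s=2pq$. Now apply Proposition~\ref{p:conj}.

(ii) Take $e=(r_0+1)(r_1+1)$, so that $ne\le m_2$. By Lemma~\ref{l:rank}, the generator of $w$ acts as $0$ on $Z_e(y)/\fg y$. Apply Proposition~\ref{p:conj}, with $\sN_0$ the category of objects whose image under $\omega$ is concentrated in degree $0$.

(iii) Use complex Betti cohomology for $H^*$, with $e$ as in (ii), and let $M$ be the homology. The operator which acts as $a$ on the Hodge component of type $(a,a')$ is also an element of $\fg_0$ annihilating $y$. By Lemma~\ref{l:rank}, the Hodge structure of $T(M)$ is thus purely of type $(0,0)$, say of rank $r$. Since $T(M)$ is a direct summand of $E(Y)$, the hypothesis gives morphisms $\I^{\oplus r}\to T(M)\to\I^{\oplus r}$ which are isomorphisms in cohomology. Their composite is invertible. So $\I^{\oplus r}$ is a direct summand of $M$, and it equals $M$ by faithfulness of $\omega$. Proposition~\ref{p:conj} applies again.
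\end{proof}

Write $\Delta$ and $\delta$ for the classes of the diagonal of $X^2$ and the small diagonal of $X^3$. Then $\Delta$ is the unit of the duality between $h(X)$ and $h(X)(\dim X)$, and so determines the counit. The multiplication of $h(X)$ is obtained from $\delta$ by contracting two factors with the counit. Consequently:
\begin{equation}\label{e:alg}
\text{the tensors $[X]$, $\Delta$, $\delta$ determine the algebra structure of $h(X)$.}
\end{equation}

The following result completes the proof of Theorem~\ref{B}.

\begin{thm}\label{t:bound}
Let $X$, $b$ and $\Sigma$ be as in Theorem~\textup{\ref{B}}. If $W_m(\Sigma)$ injects for $m=3^{b^2+1}$, then $\Sigma$ is distinguished. If $F=\C$ and the Hodge conjecture holds for $X^3$, then $m=(b^2+2)^2$ suffices.
\end{thm}

\begin{proof}
Pullback along a projection is injective, so that $W_{m'}(\Sigma)$ injects for all $m'\le m$. We may assume that $\Sigma$ is finite. Let $H^*(X)$ have dimension $(p|q)$, and let $h(X)$ have type $(p'|q')$. Since $\lambda(p,q)$ kills $\ov h(X)$, we have $p'\le p$ and $q'\le q$.

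Put $r=(p'+1)(q'+1)$. The endomorphism $\eps_{\lambda(p',q')}$ of $h(X^r)$ is numerically trivial. It is a linear combination of graphs of permutations, and so lies in $W_{2r}(\Sigma)$. We have $2r\le2^{b+1}\le3^{b^2+1}$, and also
\begin{equation}\label{e:m2}
2r\le3(p^2+q^2+1)(2pq+1)\le(b^2+2)^2.
\end{equation}
In both cases this endomorphism is therefore $0$, and $h(X)$ is tight.

Let $x$ consist of $[X]$, $\Delta$, $\delta$ and the elements of $\Sigma$, and take $n=3$. Then $S_{m'}(x)\subset W_{m'}(\Sigma)$. By Proposition~\ref{p:bound}(i) or (iii), there is a $v:T\ov h(X)\iso h(X)$ above the identity which carries $T(\ov x)$ to $x$. It is an isomorphism of algebras by \eqref{e:alg}. The image of the splitting \eqref{e:tau} then contains $\Sigma$.
\end{proof}

\section{Distinguished cycles on an abelian variety}\label{s:ab}

\emph{In this section $A$ is an abelian variety of dimension $g\ge1$ over $F$.}

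\subsection{Translates}\label{ss:transl}

We use the following standard facts (\cite{Kun}, \cite[5.1]{O}). The Hopf algebra $h(A)=\bigoplus_{j=0}^{2g}h^j$ is the symmetric algebra of $h^1$, and pullback $[n]^*$ along multiplication by $n$ acts on $h^j$ as $n^j$. The dual of $h^j$ is $h^{2g-j}(g)$. We have $\Hom(h^1,h^j)=0$ for $j\ge2$, and $\End(h^1)=\End(A)_\Q^{\mathrm{op}}$ contains no non-zero numerically trivial element. Finally
\[
\Hom(h^1,\I)=\Pic^0(\widehat A)_\Q=A(F)_\Q,
\]
where a point $a$ corresponds to the restriction to $h^1$ of $a^*:h(A)\to\I$. All these morphisms to $\I$ are numerically trivial.

Write $CH^i_{(0)}(A)=\Hom(\I,h^{2i}(i))$. It is the subspace of $CH^i(A)$ on which $[2]^*$ acts as $2^{2i}$. By \cite[6.2.6]{O}, the symmetrically distinguished cycles form the image of a splitting $\tau_0$ compatible with all homomorphisms. In particular they lie in $CH^i_{(0)}(A)$.

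For $a\in A(F)_\Q$, let $t_a$ be the automorphism of the algebra $h(A)$ whose restriction to $h^1$ is the sum of the inclusion and $a:h^1\to\I$. When $a\in A(F)$, this is pullback along translation by $a$, because $h^1$ is primitive. We have
\begin{equation}\label{e:transl}
t_at_{a'}=t_{a+a'},\qquad[n]^*t_a=t_{a/n}[n]^*\quad(n\ne0).
\end{equation}
By the facts above, the $t_a$ are precisely the automorphisms of the algebra $h(A)$ above the identity.

\begin{lem}\label{l:sym}
If $\beta\in CH^i_{(0)}(A)$ and $t_a\beta$ is symmetric, then $t_a\beta=\beta$.
\end{lem}

\begin{proof}
The cycle $\beta$ is symmetric, so that $t_a\beta=t_{-a}\beta$ by \eqref{e:transl}. The polynomial function $s\mapsto t_{sa}\beta-\beta$ of $s\in\Q$ thus vanishes at all even integers, and hence identically.
\end{proof}

\begin{thm}\label{t:transl}
The map $a\mapsto t_a\tau_0$ is a bijection from $A(F)_\Q$ to the set of splittings for $A$. The distinguished lifts of $\ov\alpha\in\ov{CH}{}^i(A)$ are the $t_a\tau_0(\ov\alpha)$, and $\tau_0(\ov\alpha)$ is the only symmetric one.
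\end{thm}

\begin{proof}
Theorem~\ref{t:chow} gives the surjectivity and the description of the distinguished lifts. The last statement then follows from Lemma~\ref{l:sym}.

If $t_a$ fixes $\tau_0$, it fixes the class of the origin, which is symmetrically distinguished. By Poincar\'e duality it then fixes the augmentation $h(A)\to\I$. Restricting to $h^1$ gives $a=0$.
\end{proof}

This proves (i) and (ii) of Theorem~\ref{A}. We can also say when two translates coincide.

\begin{prop}
Let $\ov\alpha\in\ov{CH}{}^i(A)$. There is a largest abelian subvariety $B$ of $A$ such that $\ov\alpha$ is a pullback from $A/B$. The distinguished lifts of $\ov\alpha$ form a principal homogeneous space under $(A/B)(F)_\Q$.
\end{prop}

\begin{proof}
We may assume that $i>0$. Put $\alpha=\tau_0(\ov\alpha)$, and let $\varphi:(h^1)^\vee\to h^{2i-1}(i)$ be contraction with $\alpha$. We have $t_a=\exp\partial_a$, where $\partial_a$ is the derivation of $h(A)$ extending $a$. So $t_a$ fixes $\alpha$ if and only if $\partial_a\alpha=\varphi\circ a$ vanishes.

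The kernel of $\ov\varphi$ is $\ov h{}^1(B)^\vee$ for an abelian subvariety $B$. Applying a fibre functor, we see that $B$ is the largest one for which $\ov\alpha$ factors through $\Sym\ov h{}^1(A/B)(i)$. Then $\alpha$ is also a pullback from $A/B$, so that $\varphi$ factors through $h^1(A/B)^\vee$. The morphism it induces has a left inverse modulo $\sJ$, and hence has a left inverse. Thus $\varphi\circ a=0$ if and only if $a$ lies in the kernel of the surjection $A(F)_\Q\to(A/B)(F)_\Q$.
\end{proof}

\subsection{A single power}

\begin{thm}\label{t:abbound}
Let $\alpha\in CH^i(A)$. If $V_m(\alpha)$ injects for $m=(2g)^{4g^2+1}$, then $\alpha$ is symmetrically distinguished. If $F=\C$, the Hodge conjecture holds for the powers of $A$, and $\alpha\in CH^i_{(0)}(A)$, then $m=8g^3$ suffices.
\end{thm}

\begin{proof}
As before, $V_{m'}(\alpha)$ injects for all $m'\le m$. The element $\alpha-[-1]^*\alpha$ of $V_1(\alpha)$ is numerically trivial, so that $\alpha$ is symmetric.

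We begin by showing that $\alpha\in CH^i_{(0)}(A)$ in the first case too. For $g=1$ this holds for every symmetric cycle. Let $g\ge2$. With $b=4^g$ we have $(b^2+2)^2\le2^{8g+1}\le m$. By \eqref{e:m2}, we can thus apply Proposition~\ref{p:bound}(ii) with $H=h(A)$, $n=3$ and $x=([A],\Delta,\delta,\alpha)$. Let $\gamma$ be the resulting automorphism, and put
\[
w=\gamma^{-1}\circ T(\ov{[2]^*})\circ\gamma.
\]
By Lemma~\ref{l:nil}, $T(\ov h{}^j)$ is isomorphic to $h^j$, and so has cohomology only in degree $j$. It follows that $w^{\otimes n_t}x_t=2^{2j_t}x_t$ for every $t$. In other words, $w$ together with the automorphism $2^{-2}$ of $\I(1)$ fixes $x$. By \eqref{e:alg}, $w$ is an automorphism of the algebra $h(A)$. It lies above $\ov{[2]^*}$, so that for some $a$
\[
w=t_a[2]^*=t_{2a}[2]^*t_{-2a},
\]
by \eqref{e:transl}. Since $w\alpha=2^{2i}\alpha$, the cycle $t_{-2a}\alpha$ lies in $CH^i_{(0)}(A)$. By Lemma~\ref{l:sym} it equals $\alpha$.

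Now let $\alpha\in CH^i_{(0)}(A)$. We must show that $\alpha=\alpha_0$, where $\alpha_0=\tau_0(\ov\alpha)$. This is clear if $i=0$ or $i=g$, because $CH^i_{(0)}(A)$ is then one-dimensional. Otherwise put $n=2g-2i$, so that $2\le n\le2g-2$, and define
\[
x(\alpha)=2^{-n}\sum_{s_1,\dots,s_n=\pm1}s_1\cdots s_n\,(s_1,\dots,s_n)_*\alpha\in V_n(\alpha),
\]
where $(s_1,\dots,s_n)$ is regarded as a morphism $A\to A^n$. This is the push forward of $\alpha$ along the diagonal, projected onto the odd part of each factor $h(A)$. Its total degree is $2i+2g(n-1)=(2g-1)n$, and no odd degree exceeds $2g-1$. Hence $x(\alpha)$ is a morphism from $\I$ to a twist of $H^{\otimes n}$, where now $H=h^{2g-1}$.

Up to a twist, $\alpha\mapsto x(\alpha)$ is induced by the transpose of the multiplication $(h^1)^{\otimes n}\to h^n$. This multiplication has a right inverse, so that $\alpha\mapsto x(\alpha)$ is injective on $CH^i_{(0)}(A)$.

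The motive $H$ is a twist of $(h^1)^\vee$. It is therefore tight of type $(0|2g)$, and $\sJ(H,H)=0$. We have $S_{m'}(x(\alpha))\subset V_{m'}(\alpha)$, and the bounds of Proposition~\ref{p:bound} are
\[
m_1=n^{4g^2+1}\le(2g)^{4g^2+1},\qquad m_2=n(4g^2+1)\le8g^3.
\]
Part (i) or (iii) of that Proposition thus gives $x(\alpha)=T(\ov{x(\alpha)})$. The same argument applies to $\alpha_0$. Hence $x(\alpha)=x(\alpha_0)$, and $\alpha=\alpha_0$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\subsection{Concluding remarks}\label{ss:concl}

The strongest conceivable form of Theorem~\ref{A}(iii) is a positive answer to Beauville's question \cite{Bea} whether $CH^i_{(0)}(A)$ injects. Every cycle in $CH^i_{(0)}(A)$ would then be symmetrically distinguished, with no condition on any power of $A$. We have neither proved nor disproved this. Our method shows that a lift is canonical when it satisfies finitely many relations. It does not show that those relations hold for every lift in $CH^i_{(0)}(A)$.

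We do not claim that the bounds on $m$ are optimal. The Hodge conjecture is needed for the polynomial bounds at only one point: to show that the homology in the proof of Proposition~\ref{p:bound}(iii), whose Hodge structure is of type $(0,0)$, is a sum of copies of $\I$. We do not know how to avoid this. For complex abelian varieties with complex multiplication, the Hodge conjecture is the main theorem of the recent preprint \cite{CM}, by which both polynomial bounds apply to such varieties. No other statement above depends on \cite{CM}.

\end{document}
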